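# Two-term eigenvalue asymptotics for the Laplacian with arbitrary alternation of Dirichlet and Neumann conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Laplacian in a smooth simply connected plane domain with the Dirichlet condition on a compact set $E$ of the boundary and the Neumann condition elsewhere. Assuming nothing about the structure of $E$, we obtain a two-term formula for the eigenvalues in terms of the capacity and the equilibrium measure of $E$. The formula is uniform over the Neumann, Robin and Dirichlet limits, and its remainder is of the best possible order. When $E$ consists of small arcs, we express the correction through their lengths and positions. Irregular spacing produces terms that are absent from the known asymptotics.

## Introduction

Suppose that the boundary of a domain is split into many small pieces carrying the Dirichlet and Neumann conditions in turn. As the splitting becomes finer, the eigenvalues typically approach those of a Neumann, Robin or Dirichlet problem. This paper is about the next term of the asymptotics when the splitting is irregular.

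The limiting problems were identified in [1–3], among other works. Norm resolvent convergence for non-periodic alternation, with estimates of the rate, was proved in [4–6]. Such estimates bound the displacement of an eigenvalue but do not determine it. For periodic alternation, asymptotic expansions were constructed in [7, 8]. The monograph [10] gives a detailed account of the subject.

The closest work is that of Borisov [9]. It treats $N$ Dirichlet arcs, with $\varepsilon=2/N$, under three hypotheses. First, in a suitable smooth parameter $\theta$ on the boundary, the arcs are attached to $N$ equally spaced points. Second, their lengths in this parameter are $2\varepsilon\eta d_j$, where $c\le d_j\le1$ and $t=(\varepsilon|\ln\eta|)^{-1}$ has a finite limit. Third, $\max|d_{j+1}-d_j|=o(\varepsilon^{1/2}/t)$. Theorem 1.4 of [9] then gives
$$
\lambda^k=\Lambda^k+\varepsilon t^2\int(\Psi^k)^2\ln \mathsf f_\varepsilon\,d\theta+o(\varepsilon t).\tag{0.1}
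$$
Here $\Lambda^k,\Psi^k$ are the eigenelements of the Robin problem with coefficient $t\theta'$, and $\mathsf f_\varepsilon$ interpolates the numbers $d_j$. The remainder is estimated there by $O(\varepsilon^{3/2}t+\varepsilon^{1/2}t^2\max|d_{j+1}-d_j|)$.

We remove all three hypotheses. Our main theorem holds for every compact proper subset of the boundary that has positive capacity. Its remainder is the square of a quantity equivalent to the actual error in the first eigenfunction. For small arcs we make the formula explicit. In the setting of [9], without the third hypothesis, the remainder becomes $O(\varepsilon^2t(t+\varepsilon)^2)$. We also find the exact condition under which (0.1) remains true.

Several ideas have predecessors. Eigenvalue asymptotics for boundary pieces concentrating at a small set are proved in [11, 12]. A fixed number of small arcs with logarithmic interaction is treated in [13, 14]. A Coulomb-type correction for Steklov eigenvalues of perforated manifolds was found in [15]. The principle that a single potential determines the homogenized problem is known from [16]. The quantities $e_j$ below are a version of the renormalized energy of a one-dimensional log gas, and the convexity that makes them nonnegative is used in [17].

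## 1. Formulation of the problem and main results

Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain with $C^\infty$ boundary, $s$ the arc length, $\nu$ the outward normal, and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Fix a constant $K\ge1$ and a parametrization of the boundary with the following property.

**(A0)** The map $\theta:\partial\Omega\to\mathbb T$ is a $C^\infty$ diffeomorphism, and $\theta'=d\theta/ds$ satisfies $\theta'\ge K^{-1}$, $\|\theta'\|_{C^3}\le K$.

This condition does not involve the Dirichlet set. We identify $\partial\Omega$ with $\mathbb T$ through $\theta$, and with the unit circle through $e^{i\theta}$. A function $w$ is identified with the measure $w\,d\theta$, and $\langle\sigma,w\rangle$ is the action of a distribution $\sigma$ on $w$. The norm in $H^r(\mathbb T)$ is given by
$$
\|\sigma\|_r^2=\sum_{n\in\mathbb Z}\langle n\rangle^{2r}|\hat\sigma(n)|^2,\qquad \langle n\rangle=1+|n|,\qquad \hat\sigma(n)=\frac1{2\pi}\langle\sigma,e^{-in\theta}\rangle .
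$$
We use the logarithmic potential
$$
L\sigma(\theta)=-\frac1\pi\int\ln|e^{i\theta}-e^{i\vartheta}|\,d\sigma(\vartheta)=\sum_{n\ne0}\frac{\hat\sigma(n)}{|n|}e^{in\theta}.
$$

Let $E\ne\partial\Omega$ be a compact subset of $\partial\Omega$ of positive logarithmic capacity. The perturbed problem is
$$
-\Delta\psi=\lambda\psi\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }E,\qquad \partial_\nu\psi=0\ \text{ on }\partial\Omega\setminus E.\tag{1.1}
$$
Its meaning is the usual one. Let $X_E$ be the closure in $H^{1/2}(\mathbb T)$ of the smooth functions vanishing near $E$. Then (1.1) corresponds to the Dirichlet integral on the space $H^1(\Omega,E)$ of $H^1$ functions with trace in $X_E$.

We compare (1.1) with the problem
$$
-\Delta\Psi=\Lambda\Psi\ \text{ in }\Omega,\qquad \partial_\nu\Psi+t\theta'\Psi=0\ \text{ on }\partial\Omega,\tag{1.2}
$$
where $t=\infty$ stands for the Dirichlet condition. The eigenvalues $\lambda^k$ and $\Lambda^k$ are numbered increasingly with multiplicity. The eigenfunctions $\psi^k$ and $\Psi^k$ are real and orthonormal in $L_2(\Omega)$, with $\psi^1,\Psi^1>0$. The resolvents $(1-\Delta)^{-1}$ of the two problems are denoted by $R_E$ and $R_t$.

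To include multiple and nearly multiple eigenvalues, let $J$ be a finite set of consecutive indices such that
$$
|\Lambda^i-\Lambda^k|\ge K^{-1}\qquad(k\in J,\ i\notin J).
$$
In a convergent family of problems one takes the indices of a limiting eigenvalue. For a linear functional $\mathcal B$ on boundary functions, let $\Lambda^k[\mathcal B]$, $k\in J$, be the increasingly ordered eigenvalues of the matrix
$$
\big(\Lambda^i\delta_{ik}+\mathcal B(\Psi^i\Psi^k)\big)_{i,k\in J}.
$$
If $J=\{k\}$, then $\Lambda^k[\mathcal B]=\Lambda^k+\mathcal B((\Psi^k)^2)$. **The positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $\Omega$, $K$ and $\max J$.**

Regard $E$ as a subset of the unit circle. Let $\mu_E$ be its equilibrium probability measure, and put
$$
\kappa=-\ln\operatorname{cap}E\in(0,\infty),\qquad g_E=\kappa-\pi L\mu_E\ge0,\qquad a_n=\int e^{-in\theta}d\mu_E .
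$$
Thus $g_E$ is the restriction to the circle of the Green function of $\overline{\mathbb C}\setminus E$ with pole at infinity [19]. Define
$$
t_E=\frac1{2\kappa},\qquad \rho_E=\frac{t_E}{1+t_E}\Big(\sum_{n\ge1}\frac{|a_n|^2}{n^3}\Big)^{1/2}.
$$

**Theorem 1.1.** *Assume (A0) and take $t=t_E$ in (1.2). For every set $E$ and all $k\in J$,*
$$
|\lambda^k-\Lambda^k[\mathcal B_E]|\le C\rho_E^2,\qquad
\mathcal B_E(w)=2\pi t\int w\,d\mu_E-2t^2\int w\,g_E\,d\theta .\tag{1.3}
$$
*If $J=\{k\}$, then $\|\psi^k-\Psi^k\|_{L_2(\Omega)}\le C\rho_E$ for a suitable sign of $\psi^k$. If $J=\{1\}$, then $\|\psi^1-\Psi^1\|_{L_2(\Omega)}\asymp\rho_E$.*

The remainder in (1.3) tends to zero for every family of sets whose homogenized problem has the form (1.2).

**Corollary 1.** *Fix $\theta$ and $A\in[0,\infty]$. Along a sequence of sets $E$, one has $\|R_E-R_A\|\to0$ in the operator norm of $L_2(\Omega)$ if and only if $t_E\to A$ and $\rho_E\to0$.*

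Near the Dirichlet limit the formula can be written with the Dirichlet eigenelements $\lambda_0^k,\psi_0^k$.

**Theorem 1.2.** *Assume (A0) and $\kappa\le1/2$. Let $J$ be the set of indices of a Dirichlet eigenvalue. Up to $O(\kappa^2|\ln\kappa|)$, the numbers $\lambda^k$, $k\in J$, are the ordered eigenvalues of the matrix*
$$
\Big(\lambda_0^i\delta_{ik}-2\int_{\partial\Omega}\partial_\nu\psi_0^i\,\partial_\nu\psi_0^k\;g_E\,\frac{ds}{\theta'}\Big)_{i,k\in J}.
$$

Since $\int g_E\,d\theta=2\pi\kappa$, this gives $0\le\lambda_0^k-\lambda^k\le C\kappa$. For $N$ equal and equally spaced arcs of length $2\varepsilon\eta$ one has $2\kappa=\varepsilon|\ln\sin\eta|$. This is the case considered in [9, Lemma 4.1].

Now let $E$ be a union of $N\ge2$ closed arcs $E_j\subset\mathbb T$ with midpoints $\theta_j$ and lengths $l_j>0$. Put $z_j=e^{i\theta_j}$. Let $h_j$ be the distance in $\mathbb T$ from $\theta_j$ to the nearest other midpoint.

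**(A1)** For all $j$ one has $l_j\le h_j/4$, and weights $m_j>0$ are chosen so that $|\pi/m_j-\ln(h_j/l_j)|\le K$.

The choice $m_j=\pi/\ln(h_j/l_j)$ is always allowed. Set
$$
t=\frac1{2\pi}\sum_jm_j,\qquad
v_j=\frac1\pi\Big(m_j\ln\frac4{l_j}-\sum_{i\ne j}m_i\ln|z_i-z_j|\Big)-1,
$$
$$
D=\sup_{\text{arcs }I}\Big|\sum_{\theta_j\in I}m_j-t|I|\Big|,\qquad
S_1=\sum_{n\ge1}\frac1{n^3}\Big|\sum_jm_jz_j^n\Big|^2,\qquad
S_2=\sum_jm_j\ln^2\Big(\mathrm e+\frac{m_j}{th_j}\Big).
$$

**Theorem 1.3.** *Assume (A0), (A1), and let*
$$
\mathcal B_1(w)=\sum_jm_j\big[(1-v_j)w(\theta_j)+t\,Lw(\theta_j)\big]-t\int w\,d\theta .
$$
*Then for $k\in J$*
$$
|\lambda^k-\Lambda^k[\mathcal B_1]|\le C\,\frac{S_1+D^2S_2}{(1+t)^2}\le C\,\frac{D^2(1+S_2)}{(1+t)^2}.
$$

The remainder is quadratic in the discrepancy $D$. The arcs may have lengths of different orders, and small distances between them cost only a logarithm.

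The correction is more transparent when the midpoints stay within $O(\varepsilon)$ of a lattice. Let $\varepsilon=2/N$ and $\theta_j^0=\theta_0^0+\pi\varepsilon j$.

**(A2)** One has $\theta_j=\theta_j^0+y_j$ and $l_j=2\varepsilon\eta d_j$, where $y_j$, $d_j$ are $N$-periodic and
$$
Y:=\varepsilon^{-1}\max|y_j|\le K,\qquad \theta_{j+1}-\theta_j\ge\varepsilon/K,\qquad K^{-1}\le d_j\le K .
$$

Put $\varphi(x)=-\ln(2\sin(x/2))$ for $0<x<2\pi$, and
$$
e_j=\sum_{r=1}^{N-1}\big[\varphi(\theta_{j+r}-\theta_j)-\varphi(\pi\varepsilon r)-\varphi'(\pi\varepsilon r)(y_{j+r}-y_j)\big].
$$

**Theorem 1.4.** *Assume (A0), (A2) and $\eta\le\eta_0$, where $\eta_0=\eta_0(K)>0$ is small. Let $t=(\varepsilon|\ln\eta|)^{-1}$ and*
$$
\mathcal B_2(w)=t\Big(\pi\varepsilon\sum_jw(\theta_j)-\int w\,d\theta\Big)+\pi\varepsilon^2t^2\sum_j(\ln d_j-e_j)\,w(\theta_j).
$$
*Then for $k\in J$*
$$
|\lambda^k-\Lambda^k[\mathcal B_2]|\le C\,\frac{\varepsilon^2t^2(t+\varepsilon+Y)}{(1+t)^2}.
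$$

**Remark 1.1.** Since $\varphi''(x)=1/(4\sin^2(x/2))$, Taylor's formula and (A2) give
$$
e_j\asymp\sum_{0<|r|\le N/2}\frac{(y_{j+r}-y_j)^2}{(\varepsilon r)^2}.
$$
Thus irregular spacing acts like shortening the $j$-th arc by the factor $\exp(-e_j)\le1$. For example, let $N$ be even and $y_j=(-1)^jb\varepsilon$, $|b|<\pi/2$. Then $\prod_{i\ne j}|z_i-z_j|=N\cos b$ and $e_j=-\ln\cos b$. This contribution has the same order as the correction in (0.1).

**Corollary 2.** *Assume (A0). Suppose that $\theta_j^0\in E_j$, $l_j=2\varepsilon\eta d_j$, $K^{-1}\le d_j\le1$, $t=(\varepsilon|\ln\eta|)^{-1}\le K$, and $\varepsilon$ is small. Then for $k\in J$*
$$
|\lambda^k-\Lambda^k[\mathcal B_3]|\le C\varepsilon^2t(t+\varepsilon)^2,\qquad \mathcal B_3(w)=\pi\varepsilon^2t^2\sum_jw(\theta_j^0)\ln d_j .
$$
*For $J=\{k\}$, formula (0.1) holds as $\varepsilon\to0$ provided that*
$$
\varepsilon t\sum_j(d_{j+1}-d_j)^2\to0.\tag{1.4}
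$$
*For $J=\{1\}$, condition (1.4) is also necessary.*

The last theorem concerns the sharpness of the remainders.

**Theorem 1.5.** *Let $\Omega$ be the unit disc, $\phi$ the polar angle, and $J=\{1\}$. Take $\theta=\phi$, except in (2).*

1. *For every set $E$ one has $\Lambda^1[\mathcal B_E]-\lambda^1\ge c\min(1,t_E)\,\rho_E^2$.*
2. *For $\theta=\phi+\frac12\sin\phi$ there are sets with $t_E\to0$ and $|\lambda^1-\Lambda^1[\mathcal B_E]|\ge c\rho_E^2$.*
3. *If $E$ is the complement of a sufficiently short arc, the error in Theorem 1.2 is at least $c\kappa^2|\ln\kappa|$.*
4. *Let $N$ be even, $\eta\to0$ and $t/\varepsilon\to\infty$. There are configurations with $Y=0$ and $1/4\le d_j\le1$ for which the error in Theorem 1.4 is at least $c\varepsilon^2t^3/(1+t)^2$. For bounded $t$ the same is true in Corollary 2.*

Section 2 develops a comparison of (1.1) and (1.2) based on an arbitrary trial measure on $E$. In Section 3 we apply it to the equilibrium measure. In Section 4 we apply it to a sum of equilibrium measures of arcs. Theorem 1.5 is proved in Section 5.

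## 2. Auxiliary statements

For $\sigma\in H^{-1/2}(\mathbb T)$ define $G\sigma\in H^1(\Omega)$ by
$$
(G\sigma,v)_{H^1}:=\int_\Omega(\nabla G\sigma\cdot\nabla v+v\,G\sigma)\,dx=\langle\sigma,v\rangle,\qquad v\in H^1(\Omega).
$$
Fix a conformal map $\Phi$ of $\Omega$ onto the unit disc $\mathbb D$. It is smooth up to the boundary, where we write $\Phi=e^{i\phi}$. By (A0), the Sobolev norms of orders from $0$ to $4$ in the variables $s$, $\phi$, $\theta$ are uniformly equivalent.

**Lemma 2.1.** *One has $\|G\sigma\|_{L_2(\Omega)}\asymp\|\sigma\|_{-3/2}$ and $\|G\sigma|_{\partial\Omega}-L\sigma\|_{3/2}\le C\|\sigma\|_{-3/2}$.*

**Proof.** By density we may take $\sigma$ smooth. We have $(G\sigma,f)_{L_2}=\langle\sigma,R_0f\rangle$. The map $f\mapsto R_0f|_{\partial\Omega}$ is bounded from $L_2(\Omega)$ onto $H^{3/2}$ and has a bounded right inverse. This proves the first assertion.

Let $U_0(x)=-\pi^{-1}\langle\sigma,\ln|\Phi(x)-\Phi(\cdot)|\rangle$. This function is harmonic, $\partial_\nu U_0=\sigma\theta'-\hat\sigma(0)|\Phi'|$, and $\int U_0\,d\phi=0$. Hence $U_1=G\sigma-U_0$ satisfies
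$$
\Delta U_1=G\sigma,\qquad\partial_\nu U_1=\hat\sigma(0)|\Phi'|,\qquad\int U_1\,d\phi=\langle\sigma,w_0\rangle ,
$$
where $w_0$ is the smooth solution of $\Delta w_0=w_0$, $\partial_\nu w_0=|\Phi'|$. Therefore $\|U_1\|_{H^2(\Omega)}\le C\|\sigma\|_{-3/2}$.

The operator $\sigma\mapsto U_0|_{\partial\Omega}-L\sigma$ has the kernel
$$
-\frac1\pi\ln\frac{|e^{i\phi(\theta)}-e^{i\phi(\vartheta)}|}{|e^{i\theta}-e^{i\vartheta}|},
$$
which is bounded in $C^3(\mathbb T^2)$ by (A0). Since $\langle n\rangle^3\langle k\rangle^3\le\langle n\rangle^6+\langle k\rangle^6$, its Hilbert–Schmidt norm from $H^{-3/2}$ to $H^{3/2}$ is bounded. ∎

**Lemma 2.2.** *Let $q\in H^3(\mathbb T)$ and $\omega\in H^{-1/2}(\mathbb T)$ be real. Multiplication by $q$ has norm at most $C\|q\|_3$ in $H^r$ for $|r|\le3/2$, and*
$$
\|L(q\omega)-qL\omega\|_{1/2}\le C\|q\|_3\|\omega\|_{-3/2},\tag{2.1}
$$
$$
|\langle q\omega,L(q\omega)\rangle-\langle\omega,q^2L\omega\rangle|\le C\|q\|_3^2\|\omega\|_{-3/2}^2.\tag{2.2}
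$$

**Proof.** We may take $\omega$ smooth. We use $\sum_a\langle a\rangle^{3/2}|\hat q(a)|\le C\|q\|_3$ and $\langle k\rangle\le\langle a\rangle\langle k+a\rangle$. Together with Young's convolution inequality, they give the assertion on multiplication.

Put $\ell_n=1/|n|$ for $n\neq0$ and $\ell_0=0$. Then
$$
|\ell_{k+a}-\ell_k|\le\frac{4|a|}{\langle k\rangle\langle k+a\rangle}\le\frac{4\langle a\rangle^{3/2}}{\langle k\rangle^{3/2}\langle k+a\rangle^{1/2}},\tag{2.3}
$$
and (2.1) follows in the same way.

By the symmetry of $L$, the difference in (2.2) equals
$$
-\pi\sum_{k,a,b}\hat\omega(k)\hat\omega(-n)\hat q(a)\hat q(b)\,(\ell_n-\ell_{k+a}-\ell_{k+b}+\ell_k),\qquad n=k+a+b.
$$
By the Cauchy–Schwarz inequality in $k$, it suffices to bound the last bracket by
$$
C\langle a\rangle^{3/2}\langle b\rangle^{3/2}\langle k\rangle^{-3/2}\langle n\rangle^{-3/2}.
$$
We may assume $|b|\le|a|$. If $|k|>4|a|$, the bracket is a second difference of $1/|x|$ away from zero. It is $O(|a||b||k|^{-3})$, and $|n|\asymp|k|$. If $|k|\le4|a|$, we apply (2.3) to $\ell_{k+b}-\ell_k$ and $\ell_{n-b}-\ell_n$. This bounds the bracket by $4\langle b\rangle^{3/2}(\langle k\rangle^{-3/2}+\langle n\rangle^{-3/2})$, which suffices because $\langle k\rangle,\langle n\rangle\le C\langle a\rangle$. ∎

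In the rest of this section $t\in(0,\infty]$ is arbitrary. Put
$$
\alpha=\frac1{1+t},\qquad\beta=1-\alpha,\qquad q^k=\Big(\Psi^k-\frac{\partial_\nu\Psi^k}{\theta'}\Big)\Big|_{\partial\Omega}.
$$
Then $\Psi^k=\alpha q^k$ and $\partial_\nu\Psi^k=-\beta\theta'q^k$ on $\partial\Omega$.

**Lemma 2.3.** *Uniformly in $t$, one has $\|q^k\|_3+\|\Psi^k|_{\partial\Omega}\|_4\le C_k$ and $q^1\ge c$. There is a fixed function $\xi\in C_0^\infty(\Omega)$, $0\le\xi\le1$, with $(\Psi^1,\xi)_{L_2}\ge c$.*

**Proof.** For $t=\infty$ this follows from elliptic regularity and Hopf's lemma. Let $t<\infty$. Since $\Lambda^k\le\lambda_0^k$, the function $\Psi=\Psi^k$ is bounded in $H^1(\Omega)$.

Transplant $\Psi$ to $\mathbb D$. It satisfies $-\Delta\Psi=\Lambda^kQ\Psi$ with a fixed smooth $Q>0$. Let $y$ be its trace. Write $\Psi$ as the harmonic extension of $y$ plus a function $\Psi_D$ vanishing on $\partial\mathbb D$. The boundary condition becomes
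$$
\mathcal Ny+tpy=F,\qquad p=\frac{d\theta}{d\phi},\qquad F=-\partial_\nu\Psi_D,\tag{2.4}
$$
where $\mathcal Ne^{in\phi}=|n|e^{in\phi}$. Moreover, $\|F\|_{r+1/2}\le C\|\Psi_D\|_{H^{r+2}}\le C_k\|\Psi\|_{H^r}$ for $1\le r\le5/2$.

Differentiate (2.4) $j$ times in $\phi$ and pair it with $y^{(j)}$, for $j=0,1,2,3$ in turn. Since $\mathcal N\ge0$, $p\ge c$ and $\|p\|_{C^3}\le C$, induction gives $t\|y\|_j\le C\|F\|_j$. Returning to (2.4), we obtain
$$
\|y\|_{j+1}+t\|y\|_j\le C(\|F\|_j+\|y\|_0).
$$
The case $j=1$ bounds $y$ in $H^2(\mathbb T)$, hence $\Psi$ in $H^{5/2}(\mathbb D)$, hence $F$ in $H^3(\mathbb T)$. The case $j=3$ now gives the upper bounds.

In particular $0<\Psi^1\le C$, so $\int_\Omega\Psi^1dx\ge c$. Any cut-off $\xi$ equal to $1$ outside a set of sufficiently small measure is then suitable. The Poisson kernel is at least $c(1-|z|)$, so for $k=1$ we get $F\ge c\Lambda^1$. Friedrichs' inequality gives $\Lambda^1\ge c\beta$. At a minimum point of $y$ we have $\mathcal Ny\le0$. Thus (2.4) yields $t\min y\ge c\beta$, that is, $q^1\ge c$. ∎

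Let $m\in H^{-1/2}(\mathbb T)$ be any real measure supported in $E$. It annihilates $X_E$. Define
$$
\omega=m-\beta,\qquad V=Lm=L\omega,\qquad \rho=\|\omega\|_{-3/2}+\operatorname{dist}_{H^{1/2}}(\alpha-V,X_E),
$$
$$
B(w)=\alpha\langle\omega,w\rangle+\langle m,(\alpha-V)w\rangle+\beta\int Vw\,d\theta.\tag{2.5}
$$

**Lemma 2.4.** *Let $\Psi$ be a linear combination of $\Psi^1,\dots,\Psi^n$ of unit norm, $q$ the same combination of the $q^k$, and $f=(1-\Delta)\Psi$. Then*
$$
\|(R_E-R_t)f\|_{L_2}\le C_n\rho,\qquad |((R_E-R_t)f,f)_{L_2}+B(q^2)|\le C_n\rho^2 .
$$

**Proof.** Green's formula gives
$$
(\Psi,v)_{H^1}=(f,v)_{L_2}-\beta\int qv\,d\theta,\qquad v\in H^1(\Omega).\tag{2.6}
$$
Put $U=G(q\omega)$. Then $(\Psi-U,v)_{H^1}=(f,v)_{L_2}-\langle qm,v\rangle$, and the last term vanishes on $H^1(\Omega,E)$. Thus $u=R_Ef$ is the $H^1$-orthogonal projection of $\Psi-U$ onto $H^1(\Omega,E)$.

By Lemmas 2.1–2.3, the trace of $\Psi-U$ differs from $q(\alpha-V)$ by $O(\rho)$ in $H^{1/2}$. Multiplication by $q$ preserves $X_E$, so this trace is at distance $O(\rho)$ from $X_E$. Consequently $Z=\Psi-U-u$ satisfies $\|Z\|_{H^1}\le C_n\rho$. Also $\|U\|_{L_2}\le C_n\rho$. Since $(R_E-R_t)f=-U-Z$, the first estimate follows.

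Next,
$$
(f,u)_{L_2}=\|u\|_{H^1}^2=\|\Psi-U\|_{H^1}^2-\|Z\|_{H^1}^2 .
$$
By (2.6), the definition of $G$, Lemma 2.1 and (2.2),
$$
\|\Psi\|_{H^1}^2=(f,\Psi)_{L_2}-\alpha\beta\int q^2d\theta,\qquad(\Psi,U)_{H^1}=\alpha\langle\omega,q^2\rangle,
$$
$$
\|U\|_{H^1}^2=\langle q\omega,U\rangle=\langle\omega,q^2V\rangle+O(\rho^2).
$$
Substituting $\omega=m-\beta$, we get $(f,u-\Psi)_{L_2}=-B(q^2)+O(\rho^2)$. ∎

The passage to eigenvalues follows the Schur complement proof of quadratic residual bounds; compare [18].

**Lemma 2.5.** *With the same notation:*

1. *$\|R_E-R_t\|\to0$ as $\rho\to0$, uniformly in $E$, $m$, $t$, $\theta$.*
2. *The numbers $\lambda^k$, $k\in J$, differ by at most $C\rho^2$ from the ordered eigenvalues of $(\Lambda^i\delta_{ik}+B(q^iq^k))_{i,k\in J}$.*
3. *If $J=\{k\}$, then $\|\psi^k-\Psi^k\|_{L_2}\le C\rho$ for a suitable sign of $\psi^k$.*

**Proof.** Let $f$ be a unit vector orthogonal to $\Psi^1,\dots,\Psi^n$. For $v\in H_0^1(\Omega)$ we have
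$$
|(f,v)_{L_2}|\le(1+\Lambda^{n+1})^{-1/2}\|v\|_{H^1},
$$
and $\Lambda^{n+1}$ is at least the corresponding Neumann eigenvalue. The unit ball of $H^1(\Omega)$ has arbitrarily fine finite $L_2$-nets in $H_0^1(\Omega)$. Hence $|(f,v)_{L_2}|\le\delta_n\|v\|_{H^1}$ for all $v\in H^1(\Omega)$, where $\delta_n\to0$ depends only on $\Omega$ and $n$. It follows that $R_Ef$ and $R_tf$ have norms at most $\delta_n$. With Lemma 2.4 this gives $\|R_E-R_t\|\le C_n\rho+2\delta_n$, which proves (1).

Put $\mathsf B=(B(q^iq^k))_{i,k\in J}$ and $\mathsf A=\operatorname{diag}(1+\Lambda^k)_{k\in J}$. Lemma 2.4 and polarization give $\|\mathsf B\|\le C(\rho+\rho^2)$. Since $0\le\lambda^k,\Lambda^k\le\lambda_0^k$, assertions (2) and (3) need proof only for small $\rho$.

Decompose $L_2(\Omega)$ into the span of $\Psi^k$, $k\in J$, and its orthogonal complement. Let $R_{11},R_{12},R_{22}$ be the blocks of $R_E$. By Lemma 2.4,
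$$
\|R_{12}\|\le C\rho,\qquad R_{11}=\mathsf A^{-1}-\mathsf A^{-1}\mathsf B\mathsf A^{-1}+O(\rho^2)=(\mathsf A+\mathsf B)^{-1}+O(\rho^2).
$$
Let $k\in J$, $k_1=\min J$ and $\tau=(1+\lambda^k)^{-1}$. By (1), the minimax principle and the definition of $J$, the operator $R_{22}-\tau$ has a uniformly bounded inverse and exactly $k_1-1$ positive eigenvalues. The operator $R_E-\tau$ is congruent to the direct sum of $R_{22}-\tau$ and
$$
R_{11}-\tau-R_{12}(R_{22}-\tau)^{-1}R_{12}^*=(\mathsf A+\mathsf B)^{-1}-\tau+O(\rho^2).
$$
Congruence preserves the numbers of positive and zero eigenvalues. So the $(k-k_1+1)$-th largest eigenvalue of the last matrix is zero, which proves (2).

Finally, $\|(R_E-(1+\Lambda^k)^{-1})\Psi^k\|_{L_2}\le C\rho$. If $J=\{k\}$, all eigenvalues of $R_E$ except the $k$-th stay at distance at least $c$ from $(1+\Lambda^k)^{-1}$. This proves (3). ∎

## 3. Asymptotics of the eigenelements for an arbitrary Dirichlet set

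The energy of $\mu_E$ is $\kappa=\sum_{n\ge1}|a_n|^2/n$. Hence $\|\mu_E\|_{-1/2}^2\le C(1+\kappa)$ and $g_E\in H^{1/2}$. Moreover,
$$
g_E\in X_E.\tag{3.1}
$$
Indeed, the closed $1/n$-neighbourhood $E^{(n)}$ of $E$ is a finite union of arcs. Its Green function vanishes on $E^{(n)}$, so it lies in $X_E$. The capacities of $E^{(n)}$ converge to that of $E$, and the equilibrium measures converge weakly to $\mu_E$ [19]. Their energies are bounded, so $g_{E^{(n)}}\to g_E$ weakly in $H^{1/2}$.

**Lemma 3.1.** *For every $t\in(0,\infty]$,*
$$
\beta\,\|2\pi\mu_E-1\|_{-3/2}\le C\|(R_E-R_t)\Psi^1\|_{L_2}.
$$

**Proof.** Let $\Psi=\Psi^1$, $q=q^1$, $f=(1+\Lambda^1)\Psi$, $u=R_Ef$ and $\delta=\|u-\Psi\|_{L_2}$. By Lemma 2.3, both $q$ and $1/q$ are bounded in $H^3$.

The functional $v\mapsto(f,v)_{L_2}-(u,v)_{H^1}$ vanishes on $H^1(\Omega,E)$. It therefore equals $\langle qm,v\rangle$ for a distribution $m\in H^{-1/2}$ annihilating $X_E$. By (2.6), $\Psi-u=G(q\omega)$ with $\omega=m-\beta$. Lemmas 2.1 and 2.2 give $\|\omega\|_{-3/2}\le C\delta$. They also show that the trace of $u$ is $q(\alpha-Lm)+O(\delta)$ in $H^{1/2}$. Hence $\alpha-Lm$ is at distance $O(\delta)$ from $X_E$.

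The distribution $\sigma=m-\langle m,1\rangle\mu_E$ annihilates $X_E$ and the constants. By (3.1) it annihilates $L\mu_E$ as well. Thus
$$
c\|\sigma\|_{-1/2}^2\le\langle\sigma,L\sigma\rangle=\langle\sigma,Lm-\alpha\rangle\le C\delta\|\sigma\|_{-1/2}.
$$
Since $\langle m,1\rangle=2\pi\beta+O(\delta)$, we have $\beta(2\pi\mu_E-1)=\omega-\sigma+O(\delta)\mu_E$. Each term on the right is $O(\delta)$ in $H^{-3/2}$. ∎

**Proof of Theorem 1.1.** Take $t=t_E$ and $m=2\pi\beta\mu_E$. Since $2\beta\kappa=\alpha$, we have
$$
\alpha-V=2\beta g_E\in X_E,\qquad\omega=\beta(2\pi\mu_E-1).
$$
Hence $\rho\asymp\rho_E$. The middle term of (2.5) vanishes, and
$$
B(w)=2\pi\alpha\beta\int w\,d\mu_E-2\beta^2\int wg_E\,d\theta=\mathcal B_E(\alpha^2w).
$$
Lemma 2.5 gives (1.3) and the upper bound for the eigenfunctions.

For the lower bound, test both eigenvalue equations with the function $\xi$ of Lemma 2.3:
$$
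(\lambda^1-\Lambda^1)(\Psi^1,\xi)_{L_2}=(\Psi^1-\psi^1,\Delta\xi+\lambda^1\xi)_{L_2}.
$$
So $|\lambda^1-\Lambda^1|\le C\|\psi^1-\Psi^1\|_{L_2}$. The identity
$$
(R_E-R_t)\Psi^1=R_E(\Psi^1-\psi^1)+\frac{\psi^1}{1+\lambda^1}-\frac{\Psi^1}{1+\Lambda^1}
$$
and Lemma 3.1 now give $\rho_E\le C\|\psi^1-\Psi^1\|_{L_2}$. ∎

**Proof of Corollary 1.** The resolvent $R_t$ is norm continuous on $[0,\infty]$, and $\Lambda^1$ is strictly increasing in $t$. If $\rho_E\to0$, then $\|R_E-R_{t_E}\|\to0$ by Lemma 2.5. In that case $R_E\to R_A$ is equivalent to $t_E\to A$.

It remains to show that $R_E\to R_A$ implies $\rho_E\to0$. For $A>0$ this is Lemma 3.1 with $t=A$. For $A=0$ we have $\lambda^1\to0$, so $\psi^1$ tends in $H^1(\Omega)$ to a positive constant. Since $\langle\mu_E,\psi^1\rangle=0$, the norms $\|\mu_E\|_{-1/2}$ tend to infinity. Thus $\kappa\to\infty$ and $\rho_E\le Ct_E\to0$. ∎

**Proof of Theorem 1.2.** Take $t=\infty$ and $m=2\pi\mu_E$. Then $\alpha=0$, $\beta=1$, $q^k=-\partial_\nu\psi_0^k/\theta'$ and $V=2\kappa-2g_E$.

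The function $g_E$ is nonnegative with mean $\kappa$. Hence $|a_n|=2n|\hat g_E(n)|\le2n\kappa$ for $n\ge1$. Together with $|a_n|\le1$ and (3.1), this gives
$$
\rho^2\le C\kappa^2+C\sum_{n\ge1}\frac{\min(1,n^2\kappa^2)}{n^3}\le C\kappa^2|\ln\kappa| .
$$
Formula (2.5) becomes $B(w)=-2\int wg_E\,d\theta-2\kappa\langle\omega,w\rangle$. For $w=q^iq^k$ the last term is $O(\kappa\rho)$. Lemma 2.5 completes the proof. ∎

## 4. Asymptotics of the eigenvalues under the hypotheses of Theorems 1.3 and 1.4

**Proof of Theorem 1.3.** The definitions and (A1) give
$$
m_j\le D,\qquad th_j\le D,\qquad 2\pi t\le S_2,\qquad \frac{l_j}{h_j}\le\frac1{\ln(h_j/l_j)}\le Cm_j.\tag{4.1}
$$
Let $M_0=\sum m_j\delta_{\theta_j}$. The primitive of $M_0-t$ with mean zero is bounded by $D$. So $S_1\le CD^2$ by Parseval's identity.

Let $\mu_j$ be the equilibrium measure of $E_j$. It is symmetric about $\theta_j$, its potential is continuous, and $\pi L\mu_j=-\ln\sin(l_j/4)$ on $E_j$ [19]. Put $M=\sum m_j\mu_j$ and $W=LM$. We apply Lemma 2.5 with $m=\alpha M$. Then
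$$
\rho=\alpha\big(\|M-t\|_{-3/2}+\operatorname{dist}_{H^{1/2}}(W-1,X_E)\big)
$$
and $B(q^iq^k)=\mathcal B_M(\Psi^i\Psi^k)$, where
$$
\mathcal B_M(w)=\int\big[w-(W-1)w+tLw\big]\,dM-t\int w\,d\theta .
$$
By Lemma 2.3, $\|\Psi^i\Psi^k\|_3\le C\alpha^2$. It therefore suffices to prove
$$
\|M-t\|_{-3/2}^2\le C(S_1+D^2S_2),\tag{4.2}
$$
$$
\operatorname{dist}^2_{H^{1/2}}(W-1,X_E)\le CD^2S_2,\tag{4.3}
$$
$$
|\mathcal B_M(w)-\mathcal B_1(w)|\le CD^2S_2\|w\|_3.\tag{4.4}
$$

*Proof of (4.2).* The measure $M-M_0$ has a primitive supported in $E$ and bounded by $m_j$ on $E_j$. By (4.1), $\|M-M_0\|_{-1}^2\le C\sum m_j^2l_j\le CD^2S_2$. This gives (4.2). It also follows that the primitive $F$ of $M-t$ with mean zero satisfies $|F|\le3D$.

*The potential near an arc.* On the disjoint arcs $I_j=\{|\theta-\theta_j|\le h_j/4\}$ define
$$
W_j=\sum_{i\ne j}m_iL\mu_i-\frac{m_j}\pi\ln\sin\frac{l_j}4-1,\qquad\tilde v_j=W_j(\theta_j).
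$$
Then $W-1=W_j$ on $E_j$. Let $\theta\in I_j$. The arc $E_j$ lies within distance $3h_j/8$ of $\theta$, and all the other arcs lie at distance at least $5h_j/8$. Since the cotangent is odd,
$$
W_j'(\theta)=-\frac1{2\pi}\int_{h_j/2<|\vartheta-\theta|\le\pi}\cot\frac{\theta-\vartheta}2\;dF(\vartheta).
$$
Integration by parts gives
$$
|W_j'|\le CD/h_j\quad\text{on }I_j.\tag{4.5}
$$
On the set $I_j'=\{3h_j/16\le|\theta-\theta_j|\le h_j/4\}$ we have $\pi L\mu_j=-\ln h_j+O(1)$. By (A1),
$$
W-W_j=1-\frac{m_j}\pi\ln\frac{h_j}{l_j}+O(m_j)=O(m_j)\quad\text{on }I_j' .
$$
Hence $|W-\tilde v_j|\le CD$ on $I_j'$.

Up to sign, $W$ is the conjugate function of $F$. Zygmund's inequality [20, Ch. VII, §2] states that the conjugate $\tilde f$ of a real function with $|f|\le1$ satisfies $\int\exp|\tilde f|\,d\theta\le4\pi/\cos1$. Since $|I_j'|=h_j/8$, we obtain
$$
\sum_jh_j\exp\frac{|\tilde v_j|}{3D}\le C .
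$$
For $x,y\ge0$ one has $yx^2\le4y\ln^2(\mathrm e+y)+C\exp x$. This is seen by separating the cases $x\le2\ln(\mathrm e+y)$ and $x>2\ln(\mathrm e+y)$. Take $x=|\tilde v_j|/(3D)$ and $y=m_j/(th_j)$, multiply by $th_j$ and sum. The result is
$$
\sum_jm_j\tilde v_j^2\le CD^2(S_2+t)\le CD^2S_2.\tag{4.6}
$$

*Proof of (4.3).* In the half-cylinder $\mathbb T\times(0,\infty)$ let $r_j$ be the distance to $(\theta_j,0)$. Put
$$
\chi_j=\min\Big(1,\frac{\ln^+(h_j/(4r_j))}{\ln(h_j/(2l_j))}\Big).
$$
These functions have disjoint supports, and $\chi_j=1$ on $E_j\times\{0\}$. Direct integration and (4.1) give $\int|\nabla\chi_j|^2\le Cm_j$ and $\int\chi_j^2\le Cm_jh_j^2$. By (4.5) and (4.6), the function $\zeta=\sum\chi_jW_j(\theta)$ satisfies
$$
\|\zeta\|_{H^1}^2\le C\sum_jm_j(\tilde v_j^2+D^2)\le CD^2S_2 .
$$
The function $W-1-\zeta(\cdot,0)\in H^{1/2}$ is continuous and vanishes on $E$. By truncation and mollification it belongs to $X_E$. This proves (4.3).

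*Proof of (4.4).* Let $\|w\|_3\le1$. The symmetry of $\mu_j$, (4.1) and (4.5) give
$$
\Big|\int w\,d\mu_j-w(\theta_j)\Big|\le Cl_j^2\le CD^2,\qquad t\Big|\int Lw\,d\mu_j-Lw(\theta_j)\Big|\le Ctl_j\le CD^2,
$$
$$
\Big|\int W_jw\,d\mu_j-\tilde v_jw(\theta_j)\Big|\le C\Big(D\frac{l_j}{h_j}+|\tilde v_j|l_j\Big)\le C(D^2+\tilde v_j^2).
$$
Summed with the weights $m_j$, these errors are $O(D^2S_2)$.

It remains to replace $\tilde v_j$ by $v_j$. Let $h_{ij}$ be the distance between $\theta_i$ and $\theta_j$. The symmetry of $\mu_i$ gives
$$
|\tilde v_j-v_j|\le Cm_jl_j^2+C\sum_{i\ne j}\frac{m_il_i^2}{h_{ij}^2}.
$$
For $r\ge h_i$, the $M_0$-mass within distance $r$ of $\theta_i$ is at most $2tr+D\le3Dr/h_i$. Dyadic summation yields $\sum_{j\ne i}m_jh_{ij}^{-2}\le CDh_i^{-2}$. Therefore
$$
\sum_jm_j|\tilde v_j-v_j|\le CD\sum_im_i\frac{l_i^2}{h_i^2}\le CD^2S_2 .
$$
This proves (4.4) and the theorem. ∎

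**Proof of Theorem 1.4.** Under (A2) we have $h_j\asymp\varepsilon$. So for small $\eta$, condition (A1) holds, with a larger constant, for the equal weights $m_j=\pi/|\ln\eta|=\pi\varepsilon t$. Their sum is $2\pi t$. Moreover, $D\le C\varepsilon t$ and $S_2\le Ct$.

For the points $\theta_j^0$ only multiples of $N$ contribute to $S_1$, and they give $O(\varepsilon^3t^2)$. The measure $\pi\varepsilon t\sum(\delta_{\theta_j}-\delta_{\theta_j^0})$ has a primitive bounded by $C\varepsilon t$ and supported in a set of length at most $2Y$. Hence $S_1\le C\varepsilon^2t^2(\varepsilon+Y)$. The remainder in Theorem 1.3 thus has the required size, and it remains to prove
$$
|\mathcal B_1(w)-\mathcal B_2(w)|\le C\varepsilon^2t^2(\varepsilon+Y)\qquad\text{for }\|w\|_3\le1.\tag{4.7}
$$

On $N$-periodic sequences define the antisymmetric operator
$$
(\mathsf Ty)_j=\varepsilon\sum_{r=1}^{N-1}\varphi'(\pi\varepsilon r)\,y_{j+r}.
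$$
Since $\sum_r\varphi(\pi\varepsilon r)=-\ln N$ and $\sum_r\varphi'(\pi\varepsilon r)=0$, we have
$$
v_j=\varepsilon t\Big(\ln N-\ln d_j+\sum_{r=1}^{N-1}\varphi(\theta_{j+r}-\theta_j)\Big)=\varepsilon t(e_j-\ln d_j)+t(\mathsf Ty)_j .
$$
Consequently
$$
\mathcal B_1(w)-\mathcal B_2(w)=\pi\varepsilon t^2\sum_j\big[Lw(\theta_j)-(\mathsf Ty)_jw(\theta_j)\big].\tag{4.8}
$$

For $0<n<N$ we use the identity $\sum_{r=1}^{N-1}\cot(\pi r/N)\sin(2\pi nr/N)=N-2n$. It shows that $\mathsf T$ multiplies the sequence $e^{in\theta_j^0}$ by $-i(1-\varepsilon n)$. Constants are annihilated. Hence $\|\mathsf T\|\le1$ in $\ell^2$, and for every integer $n$ the multiplier is $-i\operatorname{sgn}n+O(\varepsilon|n|)$. Thus $\mathsf T$ maps the sequence $w(\theta_j^0)$ to $-(Lw)'(\theta_j^0)+O(\varepsilon)$.

Since $\sum|y_j|\le2Y$ and $\sum y_j^2\le2\varepsilon Y^2$, it follows that
$$
\sum_j(\mathsf Ty)_jw(\theta_j)=\sum_j(\mathsf Ty)_jw(\theta_j^0)+O(\varepsilon Y^2)=\sum_jy_j(Lw)'(\theta_j^0)+O(\varepsilon Y).
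$$
The function $Lw$ has mean zero and is bounded in $H^4$, so $\sum Lw(\theta_j^0)=O(\varepsilon^3)$. Taylor's formula gives
$$
\sum_jLw(\theta_j)=\sum_jy_j(Lw)'(\theta_j^0)+O(\varepsilon^3+\varepsilon Y^2).
$$
The linear terms cancel in (4.8), which proves (4.7). ∎

**Proof of Corollary 2.** Here $Y\le\eta\le C\varepsilon^2t^2$, so Theorem 1.4 applies. By Remark 1.1, $e_j\le C\eta^2$. Let $w=\Psi^i\Psi^k$. Lemma 2.3 gives $\|w\|_4\le C$, whence $\pi\varepsilon\sum w(\theta_j^0)-\int w\,d\theta=O(\varepsilon^4)$. Therefore
$$
|\mathcal B_2(w)-\mathcal B_3(w)|\le Ct(\varepsilon^4+\varepsilon\eta)\le C\varepsilon^2t(t+\varepsilon)^2 .
$$
This proves the first assertion.

On $[\theta_j^0,\theta_{j+1}^0]$ the function used in [9] is $\mathsf f_\varepsilon=\chi d_j+(1-\chi)d_{j+1}$. Here $\chi=\chi((\theta-\theta_j^0)/\pi\varepsilon)$ is a fixed smooth cut-off with values in $[0,1]$, passing from $1$ to $0$. By the strict concavity of the logarithm,
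$$
\Gamma:=\ln\mathsf f_\varepsilon-\chi\ln d_j-(1-\chi)\ln d_{j+1}\asymp\chi(1-\chi)(d_{j+1}-d_j)^2 .
$$
For $w=(\Psi^k)^2$, summation over the intervals gives
$$
\varepsilon t^2\int w\ln\mathsf f_\varepsilon\,d\theta=\mathcal B_3(w)+\varepsilon t^2\int w\Gamma\,d\theta+O(\varepsilon^2t^2).
$$
Thus (0.1) is equivalent to $t\int w\Gamma\,d\theta\to0$. We always have $w\le C$, and $w\ge c$ for $k=1$ by Lemma 2.3. Both assertions about (1.4) follow. ∎

## 5. Lower estimates for the remainders

**Proof of Theorem 1.5.** (1) Let $t=t_E$. The function $\Psi^1$ is radial and $\mathcal B_E(1)=0$, so $\Lambda^1[\mathcal B_E]=\Lambda^1$. Let $\Psi$ be the multiple of $\Psi^1$ equal to $\kappa$ on the boundary, and put
$$
h(z)=-\operatorname{Re}\sum_{n\ge1}\frac{a_nz^n}n .
$$
The trace of $\Psi+h$ is $g_E$. By (3.1), $\Psi+h$ is an admissible trial function for (1.1).

The function $h$ has mean zero on concentric circles. It is therefore orthogonal to $\Psi$ both in $L_2$ and in the Dirichlet form. Furthermore,
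$$
\|\nabla h\|_{L_2}^2=\pi\kappa,\qquad\|\nabla\Psi\|_{L_2}^2-\Lambda^1\|\Psi\|_{L_2}^2=-2\pi t\kappa^2=-\pi\kappa .
$$
The Rayleigh principle gives
$$
\Lambda^1-\lambda^1\ge\frac{\Lambda^1\|h\|_{L_2}^2}{\|\Psi\|_{L_2}^2+\|h\|_{L_2}^2},\qquad\|h\|_{L_2}^2=\frac\pi2\sum_{n\ge1}\frac{|a_n|^2}{n^2(n+1)}\le C .
$$
By Lemma 2.3, $\|\Psi\|_{L_2}\le C\kappa/\alpha\le C/\beta$. Since $\Lambda^1\ge c\beta$, assertion (1) follows.

(2) Let $E$ be the arc of Euclidean length $l\to0$ centred at the polar angle $\phi_0$. Put $t_0=1/(2\ln(4/l))$. Its length in the parameter $\theta$ is $l\theta'(\phi_0)(1+O(l))$. Hence
$$
t=t_E=t_0+2t_0^2\ln\theta'(\phi_0)+O(t_0^3).
$$
The eigenelements $\Lambda^1,\Psi^1$ are analytic in $t$ at $t=0$. First-order perturbation theory gives $\Lambda^1=2t+O(t^2)$ and, on the boundary,
$$
\pi(\Psi^1)^2=1+t(\mathrm{const}-\cos\phi)+O(t^2).
$$
Substitution into (1.3) yields
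$$
\Lambda^1[\mathcal B_E]=2t_0+t_0^2\Big(\mathrm{const}+4\ln\big(1+\tfrac12\cos\phi_0\big)-2\cos\phi_0\Big)+O(t_0^3),
$$
with a constant independent of $\phi_0$. The values for $\phi_0=0$ and $\phi_0=\pi/2$ differ by at least $ct_0^2$. But $\lambda^1$ does not depend on $\phi_0$. Since $\rho_E\le Ct_0$, one of the two arcs gives (2).

(3) Let the complement of $E$ have length $2b$. Then $\kappa=-\ln\cos(b/2)\asymp b^2$. The function $g_E$ is nonnegative, has mean $\kappa$ and vanishes on $E$. So $|a_n|=2n|\hat g_E(n)|\ge n\kappa$ for $1\le n\le1/b$. Hence $\rho_E^2\ge c\kappa^2|\ln\kappa|$.

The equation $J_0(\sqrt\Lambda)=2\kappa\sqrt\Lambda\,J_1(\sqrt\Lambda)$ for the first Robin eigenvalue gives
$$
\Lambda^1=\lambda_0^1-2\kappa\int(\partial_\nu\psi_0^1)^2ds+O(\kappa^2).
$$
The first two terms are the approximation of Theorem 1.2. By (1), $\lambda^1\le\Lambda^1-c\kappa^2|\ln\kappa|$, which proves (3).

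(4) Take $y_j=0$, and let $d_j$ take the values $d_+$ and $d_-$ alternately. We compare the choices $(d_+,d_-)=(\frac12,\frac12)$ and $(1,\frac14)$. The function $\Psi^1$ is radial and $d_+d_-=\frac14$ in both cases. So Theorem 1.4 gives the same approximation for the two sets, and so does Corollary 2.

After a rotation, $E$ is the preimage under $z\mapsto z^{N/2}$ of a pair $E'$ of opposite arcs with lengths $2\eta d_\pm$. Hence $\kappa=-\varepsilon\ln\operatorname{cap}E'$ by the formula for the capacity of a polynomial preimage [19]. Put $L_\pm=\ln(4/(\eta d_\pm))$. The least energy of a measure with masses $p$ and $1-p$ on the two arcs of $E'$ is
$$
p^2L_++(1-p)^2L_--\ln2+O(\eta).
$$
Minimizing over $p$, we find
$$
\frac1{t_E}=\varepsilon\Big(\ln\frac2\eta-\frac{\ln^2(d_+/d_-)}{4\ln(8/\eta)}+O(\eta)\Big).
$$
Thus both values of $t_E$ equal $t(1+o(1))$, and they differ by a quantity of exact order $\varepsilon^2t^3$. By Lemma 2.3,
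$$
\frac{d\Lambda^1}{dt}=\int(\Psi^1)^2d\theta\asymp(1+t)^{-2}.
$$
So the two Robin eigenvalues $\Lambda^1(t_E)$ differ by at least $c\varepsilon^2t^3/(1+t)^2$.

By rotational symmetry, $a_n=0$ unless $N/2$ divides $n$. Theorem 1.1 then gives
$$
\lambda^1=\Lambda^1(t_E)+O\Big(\frac{\varepsilon^3t^2}{(1+t)^2}\Big).
$$
This error is negligible because $t/\varepsilon\to\infty$. The two values of $\lambda^1$ therefore differ by at least $c\varepsilon^2t^3/(1+t)^2$. One of them is at least half that far from their common approximation. ∎
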